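\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\T}{^{\intercal}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{The Accuracy of Partially-Factorized Variational Bayes in Multinomial Probit Models with Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posterior distributions in multinomial probit models are unified skew-normal, but exact inference requires a truncated normal whose dimension grows with the sample size $n$. Partially-factorized variational Bayes removes this obstacle, and is reported to be nearly exact once the number of predictors $p$ exceeds $n$. The existing theory treats binary responses with $n$ fixed and $p\to\infty$. In this article, we show that a single log-determinant $\cG$, computable before any response is observed, governs the accuracy of the method for every design. First, the Kullback--Leibler error is at most $\cG$ for every dataset. This follows from a sharp general inequality: multiplying a Gaussian density by log-concave factors on its blocks never increases its mean-field error. Second, on data drawn from the model, the expected error is at least $\cG$ up to a constant and one logarithm, and it vanishes if and only if $\cG$ does. Third, the approximate predictive probabilities converge to the exact Bayesian ones under the much weaker condition $\cG=o(n)$, for any distribution of the predictors and any Gaussian prior. For Gaussian designs with $n/p$ small we obtain exact rates. The divergence is of order $n^2/p$, whereas the predictive error in the binary model is about $0.016\,(n/p)^{3/2}$.
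\end{abstract}

\section{Introduction}\label{sec1}

Multinomial probit models describe a categorical response through correlated Gaussian utilities \citep{hausman,stern,tutz}. Bayesian inference in these models has traditionally relied on data augmentation \citep{albert} or on mean-field approximations \citep{girolami}. Extending the binary case of \citet{durante}, \citet{fd} proved that the posterior is unified skew-normal (\textsc{sun}) under Gaussian and \textsc{sun} priors. Exact sampling then reduces to simulating a multivariate truncated normal, which current methods can do for a few hundred units \citep{botev}. For larger samples, \citet{fd} proposed a blocked partially-factorized variational approximation. It keeps the exact conditional law of the coefficients given the utilities, and treats the utilities of different units as independent. Related constructions are now available for tobit, ordinal and mixed models \citep{anceschi,aliverti,goplerud}.

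The case for this approximation in multinomial models is empirical: it agrees closely with Monte Carlo when $p>n$. The main theoretical support is due to \citet{fdz}, who proved for binary responses and random designs that the Kullback--Leibler (\textsc{kl}) error vanishes as $p\to\infty$ with $n$ fixed, and left the case of growing $n$ open. That case is the one for which the method was designed. We are not aware of a guarantee for probit models that covers it, nor of a way to tell whether the approximation can be trusted on a given design.

In Sections \ref{sec2} and \ref{sec3}, we answer these questions through the quantity
\[
\cG=\tfrac12\Big(\sum\nolimits_{i=1}^n\log\det Q_{ii}-\log\det Q\Big),
\]
where $Q$ is the prior precision matrix of the utilities and $Q_{ii}$ is its block for unit $i$. Theorem \ref{t1} shows that the \textsc{kl} error never exceeds $\cG$. Theorem \ref{t2} gives a converse, so that $\cG\to0$ is necessary and sufficient for the expected error to vanish. Theorem \ref{t3} shows that $\cG=o(n)$ already makes the predictions for new units asymptotically exact. None of these results restricts the dimension, the rank or the distribution of the predictors. In Section \ref{sec4}, we specialize to Gaussian designs, where the two conditions become $p\gg n^2$ and $p\gg n$, and we show that both thresholds are sharp. Section \ref{sec5} discusses what remains open. Proofs are in Appendix A.

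The closest general result is due to \citet{lacker}. For smooth strongly log-concave targets, they bound the mean-field error by the squared Frobenius norm of the off-diagonal Hessian, times a power of the inverse convexity constant. Such Frobenius conditions go back to \citet{basak}, and \citet{eldan} gives log-determinant bounds that involve the covariance of the target. For a Gaussian target the error is known to equal $\cG$ \citep[e.g.,][]{margossian}. Theorem \ref{t1} shows that the Gaussian is the worst case among all log-concave modifications of its blocks. Risk bounds for variational Bayes \citep{alquier,yang} compare the approximation with the true parameter and need the posterior to contract. Theorem \ref{t3} compares it with the exact Bayesian prediction, and remains informative when the coefficients cannot be estimated consistently. In linear regression, \citet{lee} study mean-field centering of linear functionals, and \citet{qiu} shows that mean-field methods are suboptimal when $p$ is proportional to $n$.

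\section{Multinomial Probit Models and Partial Factorization}\label{sec2}

Throughout, $|\cdot|$ is the Euclidean norm, while $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

\subsection{Latent Utility Representation}

Each unit $i=1,\ldots,n$ has a latent vector $z_i\in\R^{d_i}$, with $d_i\le d$, and
\begin{equation}\label{model}
z_i=X_i\beta+\varepsilon_i,\qquad \varepsilon_i\sim\N(0,\Lambda_i),\qquad \beta\sim\N(\xi,\Omega).
\end{equation}
The errors and $\beta$ are independent, and $\Lambda_i$ is known and positive definite. The response is $y_i=l$ when $z_i\in C_{il}$. The cells $C_{il}$ are convex polyhedra with nonempty interior which partition $\R^{d_i}$ up to null sets. For each unit, their boundaries lie in at most $M$ hyperplanes.

The discrete choice models of \citet{hausman} and \citet{stern} with $L$ classes have this form. Here $z_i$ collects the $d=L-1$ differences of utility from class $L$, the cell $C_{il}$ is the cone on which class $l$ has the largest utility, and $M=L(L-1)/2$. Binary probit regression is the case $L=2$.

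Marginally $z\sim\N(\gamma,\Gamma)$, where $\gamma=X\xi$ and $\Gamma=\Lambda+X\Omega X\T$, with $X$ stacking the $X_i$ and $\Lambda$ block diagonal. The posterior of $z$ therefore has density
\begin{equation}\label{target}
\mu(z)\propto\exp\{-\tfrac12(z-\gamma)\T\Gamma^{-1}(z-\gamma)\}\prod\nolimits_{i=1}^n f_i(z_i),
\end{equation}
where $f_i$ is the indicator of $C_{iy_i}$. The latent truncated normal of every \textsc{sun} posterior in \citet{fd} also has the form \eqref{target}, for a suitable $\Gamma$ and any choice of blocks. This includes \textsc{sun} priors and the sequential model of \citet{tutz}.

\subsection{Blocked Partially-Factorized Variational Bayes}

The approximation is $q(\beta,z)=p(\beta\mid z)q(z)$, where $q(z)=\prod_iq_i(z_i)$ minimizes $\kl(q\|\mu)$ among product densities. It is unaffected by invertible linear maps within blocks, and so it coincides with the approximation of \citet{fd} with one block per unit. Its error is
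\[
\cK=\kl\{q(\beta,z)\|p(\beta,z\mid y)\}=\kl(q\|\mu)=\log p(y)-\textsc{elbo},
\]
where \textsc{elbo} is the maximized evidence lower bound.

Let $Q=\Gamma^{-1}$, let $D$ be its block diagonal part, and put
\[
u=D^{1/2}(z-\gamma),\qquad J=D^{-1/2}QD^{-1/2}-I .
\]
Thus $u$ has prior law $\N\{0,(I+J)^{-1}\}$, and the diagonal blocks of $J$ are zero. The eigenvalues $\lambda_k$ of $J$ exceed $-1$ and sum to zero. Define
\[
\cG=-\tfrac12\sum\nolimits_k\log(1+\lambda_k),\qquad
\cG_1=\tfrac12\sum\nolimits_k|\log(1+\lambda_k)|,\qquad
\kappa=1+\min\nolimits_k\lambda_k .
\]
The quantity $\cG$ is the one displayed in Section \ref{sec1}, and is the dual total correlation \citep{han} of the utilities under the prior. Under \eqref{model} it does not involve $y$, and it requires only the matrix $Q$ that the variational algorithm already uses.

\begin{Proposition}\label{p1}
(a) Deleting units from the model does not increase $\cG$. (b) We have $\cG\le\cG_1\le\cG+2(nd\,\cG)^{1/2}$. (c) If $D_0$ is block diagonal and $0\prec D_0\preceq\Gamma$, then $\cG_1\le\log\det(D_0^{-1}\Gamma)$. (d) Under \eqref{model}, $1/\kappa\le\|\Lambda^{-1/2}\Gamma\Lambda^{-1/2}\|$.
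\end{Proposition}

By (b), for bounded $d$, the conditions $\cG=o(n)$ and $\cG_1=o(n)$ are equivalent.

\section{Accuracy under Arbitrary Designs}\label{sec3}

\subsection{An Upper Bound for Every Dataset}

Theorem \ref{t1} holds well beyond probit models, since it uses only the log-concavity of the factors in \eqref{target}.

\begin{Theorem}\label{t1}
In \eqref{target}, let $\Gamma$ be any positive definite matrix, and let each $f_i$ be any log-concave function that is positive on a set of positive measure. Then the optimal product density $q$ exists, is unique, and satisfies
\[
\kl(q\|\mu)\le\cG ,
\]
with equality when all the $f_i$ are constant. Moreover, $\E_q\{(\mu/q)^t\}\le\det(I+tJ)^{-1/2}$ for every $t\ge0$ such that $I+tJ\succ0$.
\end{Theorem}

The bound involves neither the mean $\gamma$ nor the smoothness of the $f_i$. It therefore covers imbalanced or separable data and misspecified models, as well as tobit and ordinal likelihoods. With $t=2$, the last assertion bounds the second moment of the importance weights that correct $q$ to the exact posterior. Corollary \ref{c1} records the consequences for the marginal likelihood and for the coefficients.

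\begin{Corollary}\label{c1}
Under \eqref{model}, for every $y$, we have $\textnormal{\textsc{elbo}}\le\log p(y)\le\textnormal{\textsc{elbo}}+\cG$. With $\theta=\max_i\|\Lambda_i^{1/2}Q_{ii}\Lambda_i^{1/2}\|$,
\[
\cK-\tfrac12\theta\|J\|_F^2\le\kl\{q(\beta)\|p(\beta\mid y)\}\le\cK\le\cG .
\]
\end{Corollary}

\subsection{A Converse}

Unusual responses can make $\cK$ much smaller than $\cG$. Theorem \ref{t2} shows that this does not happen on average, apart from one logarithm.

\begin{Theorem}\label{t2}
Let $y$ be drawn from model \eqref{model}, including its prior. There is a constant $c>0$, depending only on $d$ and $M$, such that for every design and every Gaussian prior
\[
c\,\max\Big\{\frac{\cG}{1+\log(1/\kappa)},\ \min(\cG,1)\Big\}\le\E\,\cK\le\cG .
\]
Hence, along any sequence of models with bounded $d$ and $M$, $\E\,\cK\to0$ if and only if $\cG\to0$.
\end{Theorem}

\begin{Remark}
\citet{fd} ask how to choose the blocks from the data. Merging at most $b$ units into each block gives another model of the form \eqref{model}, with $d$ and $M$ multiplied by $b$. Consider the grouping that minimizes the sum of the log-determinants of the diagonal blocks of $Q$. By Theorem \ref{t2} and Proposition \ref{p1}(d), its expected error is within a factor $C(1+\log\|\Lambda^{-1/2}\Gamma\Lambda^{-1/2}\|)$ of the best among all such groupings, where $C$ depends on $b$, $d$ and $M$. For $b=2$ it is a maximum weight matching, with weights $-\log\det(I-J_{ij}J_{ji})$.
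\end{Remark}

\subsection{Predictive Probabilities}

The condition $\cG\to0$ is demanding, since it asks for accuracy of the joint law of all $n$ utilities. Prediction needs much less. For a unit $j$ outside the training set, let $e_j$ be the total variation distance between its approximate and exact predictive distributions. These are obtained by averaging $\mathrm{pr}(y_j=l\mid\beta)$ over $q(\beta)$ and over the posterior, respectively.

\begin{Theorem}\label{t3}
Arrange $2n$ units from model \eqref{model} in $n$ pairs, and form the training set $T$ by choosing one unit from each pair with independent fair coins. If the responses are drawn from the model, including its prior, then
\[
\E\Big(\frac1n\sum_{j\notin T}e_j^2\Big)\le\frac{57\,\cG_1}{n},
\]
where $\cG_1$ is computed from all $2n$ units. In particular, suppose that the $X_i$ are independent draws from any distribution, and that the units share $\Lambda_i$ and the cells. Then the error for one new unit, given $n$ training units, satisfies
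\[
\E(e_{\rm new}^2)\le\E\min(1,\,57\,\cG_1/n).
\]
\end{Theorem}

The constant does not depend on the number of classes. The proof uses only the joint Gaussian law of the utilities, so it applies equally to Gaussian process priors.

Proposition \ref{p1}(c) makes the bound easy to apply. The choice $D_0=\Lambda$ gives $\cG_1\le\log\det(\Lambda^{-1}\Gamma)$, which is $O(p\log n)$ for $p$ coefficients with polynomially bounded predictors and prior variances. More generally, let $\Gamma=A+B$, where $A\succeq I$ and $B\succeq0$ has rank $k$. Taking $D_0=\lambda_{\min}(A)I$ gives
\[
\cG_1\le k\log(1+\|B\|)+2nd\,\log\{\lambda_{\max}(A)/\lambda_{\min}(A)\}.
\]
As an example, take a binary model with prior $\N(0,\omega^2I)$ and $\omega$ fixed. Let there be $k$ predictors with any joint distribution of polynomially bounded second moment, and $p\gg n$ further independent standard normal predictors. Then $\cG_1=O(k\log n+n^{3/2}p^{-1/2})$ with probability tending to one. Predictions are thus asymptotically exact whenever $k\log n\ll n\ll p$, even though the design may be badly conditioned and the coefficients cannot be recovered.

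\section{Exact Rates under Gaussian Designs}\label{sec4}

To see that the two thresholds are really different, we expand the error in powers of $J$. Let $\psi_i(h)$ and $V_i(h)$ be the mean and covariance of $\N(h,I)$ restricted to the observed cell of unit $i$, in the coordinates $u$. Let $V^0$ be block diagonal with blocks $V_i(0)$, and let $m$ and $m^*$ be the means of $u$ under $\mu$ and $q$.

\begin{Proposition}\label{p2}
Suppose that $\gamma=0$, that the cells are cones, and that $\|J\|\le\epsilon\le1/2$. Put $S_i=(JV^0J)_{ii}$ and $\tau_i=\frac12\sum_{a,b}(S_i)_{ab}\,\partial_a\partial_b\psi_i(0)$. Then, for every $y$,
\[
\big|\cK-\tfrac14\tr(V^0JV^0J)\big|\le C\epsilon^3n,\qquad |m-m^*-\tau|\le C\epsilon^3\sqrt n,
\]
where $C$ depends only on $d$.
\end{Proposition}

The vector $\tau$ is a second-order correction of the kind introduced by \citet{tap}, and used in Gaussian process classification by \citet{opper}. Each $\tau_i$ is of order $\epsilon^2$, although the dependence that $q$ ignores is of order $\epsilon$.

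Consider now the model with class-specific effects, $z_i=(x_i\T\beta_1,\ldots,x_i\T\beta_{L-1})\T+\varepsilon_i$, where $\varepsilon_i\sim\N(0,\Lambda_0)$. The $\beta_l$ have independent $\N(0,\omega^2I_p)$ priors, and the $x_i$ are independent $\N(0,I_p)$ vectors. Let $\mathcal R$ be the root mean square of $e_{\rm new}$ over a new $x\sim\N(0,I_p)$, with the training data held fixed.

\begin{Theorem}\label{t4}
Fix $L$, $\omega$ and $\Lambda_0$. There are positive constants $c,C,\alpha_0,n_0$ with the following property. If $n\ge n_0$ and $\alpha=n/p\le\alpha_0$, then with probability at least $1-C/n$ over the design, simultaneously for all response vectors $y$,
\[
c\,\frac{n^2}{p}\le\kl\{q(\beta)\|p(\beta\mid y)\}\le\cK\le C\,\frac{n^2}{p},\qquad \mathcal R\le C\Big(\frac np\Big)^{3/2}.
\]
For $L=2$, with $\delta=\sqrt\alpha+(\log n/n)^{1/2}$, both divergences equal
\[
\Big(1-\frac2\pi\Big)^2\frac{n^2}{4p}\,\{1+O(\delta)\},\qquad\text{and}\qquad
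\mathcal R=\frac{(4-\pi)(\pi-2)}{2\pi^3}\Big(\frac np\Big)^{3/2}\{1+O(\delta)\}.
\]
\end{Theorem}

In the range $p\ge n/\alpha_0$, the approximation of the whole posterior is therefore asymptotically exact if and only if $p\gg n^2$. In the binary model, predictions are asymptotically exact if and only if $p\gg n$. For these designs $\cG$ is of order $n^2/p$, so the condition $\cG=o(n)$ in Theorem \ref{t3} cannot be relaxed to $\cG\le an$ for any fixed $a>0$.

The predictive constant is only $0.0158$. Theorem \ref{t4} does not specify $\alpha_0$, but its leading term is below $0.006$ at $p=2n$. This is consistent with the close agreement seen in simulations at such ratios \citep{fd,fasanoep}, even though the divergence grows linearly in $n$ at any small fixed ratio.

\section{Discussion}\label{sec5}

This article describes the accuracy of partially-factorized variational Bayes on two scales. The full posterior of the coefficients and utilities is recovered exactly when $\cG$ vanishes, and the predictions are recovered when $\cG/n$ vanishes. Since $\cG$ is available in closed form, it can be reported with any fit as a bound on the error of the posterior and of the log marginal likelihood.

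Some limitations should be stated. Theorems \ref{t2} and \ref{t3} average over the prior, unlike Theorems \ref{t1} and \ref{t4}. The bounds in Theorem \ref{t2} differ by a logarithm, and its constant is very small. Theorem \ref{t3} identifies a sharp threshold but not the exact rate, as a comparison with Theorem \ref{t4} shows. We have not determined the limiting predictive error at a general fixed ratio $n/p$. Finally, the error covariance is treated as known. Corollary \ref{c1} holds for each value of that matrix, and may offer a route to guarantees for its estimation from the \textsc{elbo}.

\appendix
\section*{Appendix A. Proofs}

We work in the coordinates $u$, and still write $\mu$, $q$ and $f_i$ for the transformed objects. A law is $\kappa$-strongly log-concave if its density is $e^{-\kappa|u|^2/2}$ times a log-concave function. Thus $\mu$ is $\kappa$-strongly log-concave. We use the following known facts.

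\begin{itemize}
\item[(F1)] A $\kappa$-strongly log-concave law $\nu$ satisfies $\var_\nu g\le\E_\nu|\nabla g|^2/\kappa$ and
\[
\kappa W_2^2(\rho,\nu)/2\le\kl(\rho\|\nu)\le\E_\rho|\nabla\log(d\rho/d\nu)|^2/(2\kappa),
\]
where $W_2$ is the quadratic Wasserstein distance \citep{bakry}. For a real log-concave variable, the $k$th absolute central moment is at most $C_k$ times the $k$th power of the standard deviation.
\item[(F2)] If $w$ is $1$-strongly log-concave and $g\sim\N(0,I)$, then $\E F(w-\E w)\le\E F(g)$ for every convex $F$ \citep{harge}.
\item[(F3)] In the same setting, $w$ has the law of $T(g)$ for a Lipschitz map $T$ whose Jacobian is symmetric with $0\preceq\nabla T\preceq I$ almost everywhere \citep{caffarelli}.
\item[(F4)] The Gibbs inequality $\E_\rho F\le\kl(\rho\|\nu)+\log\E_\nu e^F$.
\end{itemize}

Write $\cG_+=\frac12\sum_{\lambda_k>0}\log(1+\lambda_k)$ and $\cG_-=-\frac12\sum_{\lambda_k<0}\log(1+\lambda_k)$, so that $\cG=\cG_--\cG_+$ and $\cG_1=\cG_-+\cG_+$. Since $\tr J=0$, we also have $\cG=\frac12\sum_k\{\lambda_k-\log(1+\lambda_k)\}\ge0$.

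\medskip
\noindent{\bf Proof of Proposition \ref{p1}.}
(a) In terms of prior differential entropies, $\cG=h(z)-\sum_ih(z_i\mid z_{-i})$. Adding a unit $j$ to a set $T$ changes this by $\sum_{i\in T}\{h(z_i\mid z_{T\setminus i})-h(z_i\mid z_{T\setminus i},z_j)\}\ge0$.

(b) For $\lambda<0$ we have $\lambda-\log(1+\lambda)\ge\lambda^2/2$, so $\sum_{\lambda_k<0}\lambda_k^2\le4\cG$. Hence
\[
\cG_+\le\tfrac12\sum\nolimits_{\lambda_k>0}\lambda_k=\tfrac12\sum\nolimits_{\lambda_k<0}|\lambda_k|\le(nd\,\cG)^{1/2},
\]
and $\cG_1=\cG+2\cG_+$.

(c) From $Q\preceq D_0^{-1}$ we get $D\preceq D_0^{-1}$. The numbers $1/(1+\lambda_k)$ are the eigenvalues of $\Gamma^{1/2}D\Gamma^{1/2}$. In order, they are bounded by those of $\Gamma^{1/2}D_0^{-1}\Gamma^{1/2}$, which are at least one. Thus $\cG_1\le2\cG_-\le\log\det(D_0^{-1}\Gamma)$.

(d) This follows from $D\preceq\Lambda^{-1}\preceq\|\Lambda^{-1/2}\Gamma\Lambda^{-1/2}\|\,Q$. \qed

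\noindent{\bf Proof of Theorem \ref{t1}.}
Let $\nu_i^h$ have density proportional to $e^{h\T u_i-|u_i|^2/2}f_i(u_i)$, with log normalizing constant $A_i(h)$. Its mean is $\psi_i=\nabla A_i$, and its covariance is $V_i=\nabla^2A_i\preceq I$, by (F1). Hence the convex conjugate $A_i^*$ is $1$-strongly convex, and $\sum_iA_i^*(m_i)+m\T Jm/2$ is $\kappa$-strongly convex. Its minimizer $m^*$ satisfies
\begin{equation}\label{fixed}
m_i^*=\psi_i(h_i^*),\qquad h^*=-Jm^*.
\end{equation}
Let $q$ be the product of the laws $\nu_i^{h_i^*}$. Then
\begin{equation}\label{ratio}
\mu/q=e^U/\E_qe^U,\qquad U(u)=-\tfrac12(u-m^*)\T J(u-m^*).
\end{equation}
Let $\rho$ be any product law with finite divergence from $\mu$, and with mean $m^*+w$. Because $J$ has zero diagonal blocks,
\[
\kl(\rho\|\mu)=\kl(\rho\|q)+\tfrac12w\T Jw+\log\E_qe^U .
\]
By (F1), $\kl(\rho\|q)\ge|w|^2/2$. So the first two terms sum to at least $\kappa|w|^2/2$, and their sum is zero only if $\rho=q$. Thus $q$ is the unique minimizer, and
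\begin{equation}\label{gap}
\kl(q\|\mu)=\log\E_qe^U .
\end{equation}

With the other blocks fixed, $U$ is affine in $u_i$, and hence $e^{tU}$ is convex in $u_i$. Under $q$, the vectors $u_i-m_i^*$ are independent, centered and $1$-strongly log-concave. By (F2) we may replace them, one at a time, by standard Gaussian vectors. This gives
\[
\E_qe^{tU}\le\E\exp(-t\,g\T Jg/2)=\det(I+tJ)^{-1/2},
\]
with equality if the $f_i$ are constant. The case $t=1$ is the first claim. The second follows from \eqref{ratio}, since $\E_qe^U\ge1$. \qed

\noindent{\bf Proof of Corollary \ref{c1}.}
The first claim is immediate from Theorem \ref{t1}. For the second, the chain rule gives
\[
\cK=\kl\{q(\beta)\|p(\beta\mid y)\}+\E_q\,\kl\{q(u\mid\beta)\|p(u\mid\beta,y)\}.
\]
The law $p(u\mid\beta,y)$ is $\theta^{-1}$-strongly log-concave, and $q(u\mid\beta)\propto e^{-U}p(u\mid\beta,y)$ by \eqref{ratio}. By (F1), the last term lies between zero and $\frac\theta2\E_q|J(u-m^*)|^2\le\frac\theta2\|J\|_F^2$. \qed

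\noindent{\bf Proof of Theorem \ref{t2}.}
Let $\varphi(\lambda)=\min(\lambda^2,|\lambda|)$ and $\cH=\tr\varphi(J)$. We have $\lambda-\log(1+\lambda)\le\varphi(\lambda)$ for $\lambda\ge0$. For $-1<\lambda<0$, the power series gives $\lambda-\log(1+\lambda)\le\lambda^2\{1-\log(1+\lambda)\}$. Hence $2\cG\le\{1+\log(1/\kappa)\}\cH$. If $\cH\le1/4$, then $\kappa\ge1/2$ and $\cG\le\cH$. It therefore suffices to prove that $\E\,\cK\ge c\,\cH$.

Fix
\[
\eta=1/(64M),\qquad v=(\eta/12)^2,\qquad t=v^4/\{2(d+1)\}.
\]
Put $w_i=\tr\{\varphi(J)_{ii}\}$. These weights do not depend on $y$, they sum to $\cH$, and $0\le w_i\le2d$ because $\varphi(J)\preceq J+2I$. Call unit $i$ \emph{good} if $V_i(h_i^*)\succeq vI$, and let $W$ be the total weight of the other units.

\emph{Step 1: for every $y$, $\cK\ge t(\cH-8W)/4$.}
Let $B$ be obtained from $J$ by clipping its eigenvalues to $[-1,1]$, so that $BJ=\varphi(J)$ and $B^2\preceq\varphi(J)$. Let $\Pi$ project onto the units that are not good. Let $\tilde B$ be $(I-\Pi)B(I-\Pi)$ with its diagonal blocks set to zero. Then $\|\tilde B\|\le2$, $\|\tilde B\|_F^2\le\cH$, and
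\[
\tr(\tilde BJ)=\cH-2W+\tr(\Pi B\Pi J).
\]
Split $J=J_1+J_2$ according to whether the eigenvalues have modulus at most one. We have $|\tr(\Pi B\Pi J_1)|\le\|B\Pi\|_F\|J_1\Pi\|_F\le W$. Also $|\tr(\Pi B\Pi J_2)|\le\tr(\Pi|J_2|)\le W$. Hence $\tr(\tilde BJ)\ge\cH-4W$.

Let $T_i$ be the map of (F3) for $q_i$, and put $F_i=\E\nabla T_i(g_i)$. The Gaussian Poincar\'e inequality gives $V_i(h_i^*)\preceq\E(\nabla T_i)^2\preceq F_i$. Write $T_i(g_i)-m_i^*=F_ig_i+r_i(g_i)$. The remainder $r_i$ contains only Hermite terms of degree at least two, and has covariance at most $I$. Let $F$ be block diagonal with blocks $F_i$, and set $R=-tF^{-1}\tilde BF^{-1}$. Since $\tilde B$ is supported on good units,
\[
\|R\|\le2t/v^2\le1/2,\qquad \|R\|_F^2\le t^2v^{-4}\cH .
\]
Draw $g\sim\N(0,I+R)$, and let $\rho$ be the law of $(T_1(g_1),\ldots,T_n(g_n))$. By data processing,
\[
\kl(\rho\|q)\le\kl\{\N(0,I+R)\|\N(0,I)\}\le\|R\|_F^2/2 .
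\]
Each $g_i$ is standard Gaussian. For $i\ne j$, conditional expectation given $g_j$ maps the degree $k$ Hermite space of $g_i$ to that of $g_j$, with norm at most $\|R_{ij}\|^k$ \citep[Chapter 4]{janson}. Therefore
\[
\cov_\rho(u_i,u_j)=F_iR_{ij}F_j+E_{ij},\qquad \|E_{ij}\|\le\|R_{ij}\|^2 .
\]
Also $\|J_{ij}\|\le1$, because $I+J\succ0$. It follows that $\E_\rho U\ge\frac t2\tr(\tilde BJ)-\frac d2\|R\|_F^2$. By \eqref{gap} and (F4),
\[
\cK\ge\E_\rho U-\kl(\rho\|q)\ge\tfrac t2(\cH-4W)-\tfrac{d+1}2\,t^2v^{-4}\cH=\tfrac t4(\cH-8W).
\]

\emph{Step 2: a unit that is not good concentrates near a boundary.}
Let $N_i$ be the $\eta$-neighborhood of the hyperplanes of unit $i$, in the coordinates $u$. Suppose that $\zeta=o\T(u_i-m_i^*)$ has variance $s^2<v$ under $q_i$, for some unit vector $o$. Let $\chi$ be the distance from $u_i$ to the complement of its cell, divided by $\eta$ and capped at one. Put $a=\E_q\chi^2$ and $b=o\T(m_i^*-h_i^*)$.

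Integration by parts gives $\E_q\partial_oG=\E_q\{(\zeta+b)G\}$ for $G=\chi^2$ and $G=\zeta\chi^2$, since both vanish on the boundary. The first choice yields $|b|\sqrt a\le2/\eta+s$. The second yields
\[
a\le2s/\eta+s^2+|b|s\sqrt a\le4s/\eta+2s^2<1/2 .
\]
In the cell, $\chi=1$ outside $N_i$. We conclude that $q_i(N_i)\ge1/2$.

\emph{Step 3: averaging over $y$.}
Let $Z=\sum_i(w_i/2d)\mathbf 1(u_i\in N_i)$, which does not depend on $y$. By Step 2 and (F4),
\[
W/(4d)\le\E_qZ\le\cK+\log\E_\mu e^Z .
\]
Under the prior, $u_i$ given $u_{-i}$ is Gaussian with identity covariance. So $u_i\in N_i$ has probability at most $M\eta$ given $u_{-i}$, and hence also given $u_1,\ldots,u_{i-1}$. Using $e^x-1\le2x$ on $[0,1]$, the prior expectation of $e^Z$ is at most $\exp(M\eta\cH/d)$. Averaging over $y$ and applying Jensen's inequality, we obtain $\E W\le4d\,\E\,\cK+\cH/16$. Step 1 then gives $(1+8dt)\E\,\cK\ge t\cH/8$, and $8dt\le1$. Hence $\E\,\cK\ge t\cH/16$. \qed

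\noindent{\bf Proof of Theorem \ref{t3}.}
The idea is to compare the prior with one under which the utilities are independent given a latent vector that carries little information. We then use a Hellinger affinity bound and a ghost sample, as in \citet{zhang} and \citet{catoni}. All matrices refer to the $2n$ units.

\emph{Step 1: a dominating prior.}
Let $P=\N\{0,(I+J)^{-1}\}$ and $\tilde P=\N\{0,(I+J_-)^{-1}\}$, where $J_-$ keeps only the negative eigenvalues of $J$. Then $dP/d\tilde P\le e^{\cG_+}$ everywhere. Under $\tilde P$ we can write $u=s+g$, where $g\sim\N(0,I)$ is independent of $s\sim\N\{0,(I+J_-)^{-1}-I\}$. Given $s$, the responses are then independent, with laws denoted by $p_i(\cdot\mid s)$.

Define two joint laws of $(T,u^\circ,s^\circ,u',s')$. In both, $T$ is the random training set, and $y_T$ denotes the training responses determined by $u^\circ$. In both, $s^\circ$ and $s'$ are drawn from $\tilde P(s\mid u^\circ)$ and $\tilde P(s\mid u')$, independently.
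\begin{itemize}
\item Under $\tilde{\mathbb P}$, $u^\circ\sim\tilde P$, and $u'$ is an independent draw from $\tilde P(\cdot\mid y_T)$.
\item Under $\mathbb P$, $u^\circ\sim P$, and $u'$ is an independent draw from $\rho=q(u_T)P(u_{T^c}\mid u_T)$, where $q$ is the approximation fitted to $y_T$.
\end{itemize}
Theorem \ref{t1} and Proposition \ref{p1}(a) give $\kl\{\rho\|P(\cdot\mid y_T)\}\le\cG$. Therefore
\[
\kl\{\rho\|\tilde P(\cdot\mid y_T)\}\le\cG+\cG_++\log\{\tilde P(y_T)/P(y_T)\},
\]
and the last term has nonpositive mean under $P$. Adding $\kl(P\|\tilde P)\le\cG_+$, we get
\begin{equation}\label{klbound}
\kl(\mathbb P\|\tilde{\mathbb P})\le\cG+2\cG_+=\cG_1 .
\end{equation}

\emph{Step 2: the two latent vectors give similar response laws.}
Let
\[
a_i=1-\sum\nolimits_l\{p_i(l\mid s^\circ)p_i(l\mid s')\}^{1/2},\qquad S=\sum\nolimits_{i=1}^{2n}a_i .
\]
Put $\ell^\circ=\prod_{i\in T}p_i(y_i\mid s^\circ)/\tilde P(y_T)$, and define $\ell'$ likewise. Under $\tilde{\mathbb P}$ and given $T$, the triple $(s^\circ,s',y_T)$ has density $\ell^\circ\ell'$ with respect to the product of its marginals. Summing over $y_T$ and averaging over $T$,
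\[
\tilde\E\big\{(\ell^\circ\ell')^{-1/2}e^{S/2}\big\}
=\E\Big[e^{S/2}\prod_{\text{pairs }\{i,j\}}\Big(1-\frac{a_i+a_j}2\Big)\Big]\le1,
\]
where on the right $s^\circ$ and $s'$ are independent draws from their prior.

Let $\ell$ be the density of $(s,u)$ under $\tilde P$ with respect to the product of its marginals. Under that product law, $\ell^\circ$ is a conditional expectation of $\ell$. Jensen's inequality for the power $3/2$ thus gives $\tilde\E(\ell^\circ)^{1/2}\le\tilde\E\,\ell^{1/2}$, and the same holds for $\ell'$. The squared canonical correlations of $s$ and $u$ are the numbers $|\lambda_k|$ with $\lambda_k<0$. Hence, under $\tilde P$, $\log\ell$ has the law of $\cG_-+\frac12\sum_{\lambda_k<0}|\lambda_k|^{1/2}(g_k^2-g_k'^2)$, for independent standard normal $g_k,g_k'$. It follows that
\[
\tilde\E\,\ell^{1/2}=e^{\cG_-/2}\prod\nolimits_{\lambda_k<0}(1-|\lambda_k|/4)^{-1/2}\le e^{3\cG_-/4},
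\]
using $1-x/4\ge(1-x)^{1/4}$. H\"older's inequality with three equal exponents now gives $\tilde\E e^{S/6}\le e^{\cG_-/2}$. By (F4) and \eqref{klbound},
\begin{equation}\label{hell}
\E_{\mathbb P}S\le6\cG_1+3\cG_-\le9\cG_1 .
\end{equation}

\emph{Step 3: conclusion.}
For $j\notin T$, let $r_j'$ be the law under $\mathbb P$ of the response determined by $u_j'$, given $(T,y_T,s')$. Define $r_j^\circ$ in the same way from $u^\circ_j$ and $s^\circ$. Under $\tilde{\mathbb P}$, the test responses determined by $u'$ are independent given $(T,y_T,s')$, with laws $p_j(\cdot\mid s')$. The chain rule, superadditivity of \textsc{kl} relative to a product law, and \eqref{klbound} give
\[
\E_{\mathbb P}\sum\nolimits_{j\notin T}\kl\{r_j'\|p_j(\cdot\mid s')\}\le\cG_1 .
\]
The same bound holds for $r_j^\circ$ and $s^\circ$.

The approximate and exact predictive distributions are the conditional means of $r_j'$ and $r_j^\circ$ given $(T,y_T)$. By convexity, $\E e_j^2\le\E\,\tv^2(r_j',r_j^\circ)$. Apply the triangle inequality through $p_j(\cdot\mid s')$ and $p_j(\cdot\mid s^\circ)$. Pinsker's inequality bounds the two outer terms, and the middle term has square at most $2a_j$. With \eqref{hell},
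\[
\E\sum\nolimits_{j\notin T}e_j^2\le3\big(\tfrac12\cG_1+18\,\cG_1+\tfrac12\cG_1\big)=57\,\cG_1 .
\]
For independent and identically distributed units, apply this conditionally on the $2n$ designs, and use exchangeability and $e_j\le1$. \qed

\noindent{\bf Proof of Proposition \ref{p2}.}
Constants depend only on $d$. The first three derivatives of $\psi_i$ are cumulants of $\nu_i^h$, so they are uniformly bounded by (F1). In particular $\psi_i$ is $1$-Lipschitz.

For $t\in[0,1]$, let $\mu_t\propto e^{tU}q$. This law is $\frac12$-strongly log-concave, and $\mu_1=\mu$. Write its mean as $m^*+\Delta$ and its covariance as $\Sigma_t\preceq2I$. Under $\mu_t$, the law of $u_i$ given $u_{-i}$ is $\nu_i^{\zeta_i}$, where $\zeta=h^*-tJ(u-m^*)$. Put $\bar\zeta=\E\zeta$ and $S_i^t=(J\Sigma_tJ)_{ii}$. Then $\cov(\zeta_i)=t^2S_i^t\preceq2\epsilon^2I$, and $\E|\zeta_i-\bar\zeta_i|^k\le C\epsilon^k$ for $k\le3$.

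\emph{Means.} Let $b_i=\E\psi_i(\zeta_i)-\psi_i(\bar\zeta_i)$, so that $|b_i|\le C\epsilon^2$. Since $\E u_i=\E\psi_i(\zeta_i)$ and $\bar\zeta-h^*=-tJ\Delta$, equation \eqref{fixed} gives $|\Delta-b|\le\epsilon|\Delta|$. Hence
\begin{equation}\label{means}
|\Delta|\le C\epsilon^2\sqrt n,\qquad|\Delta-b|\le C\epsilon^3\sqrt n .
\end{equation}
For a standard Gaussian restricted to a cone, $|u_i|^2$ is chi-squared, so $|\psi_i(0)|^2\le d$. Then \eqref{fixed} gives $|m^*|\le2(nd)^{1/2}$. Consequently $\sum_i\E|\zeta_i|^2\le C\epsilon^2n$.

\emph{Covariances.} For vectors $a$ and $a'$, conditioning on $u_{-i}$ in the $i$th summand gives
\[
a\T\Sigma_ta'=\sum\nolimits_ia_i\T\E V_i(\zeta_i)\,a_i'+\cov\Big\{\sum\nolimits_ia_i\T\psi_i(\zeta_i),\ a'^{\intercal}u\Big\}.
\]
The first argument of the covariance is $\epsilon|a|$-Lipschitz in $u$. By (F1), $\Sigma_t$ is therefore within $2\epsilon$, in operator norm, of the block diagonal matrix with blocks $\E V_i(\zeta_i)$. It follows that
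\[
\|S_i^t-S_i\|\le2\epsilon^3+C\sum\nolimits_j\|J_{ij}\|^2\,\E|\zeta_j| .
\]
The symmetric matrix with entries $\|J_{ij}\|^2$ has row sums, and hence norm, at most $d\epsilon^2$. Thus the numbers $\varrho_i=\epsilon^3+\epsilon^2|\bar\zeta_i|+\|S_i^t-S_i\|$ satisfy $\sum_i\varrho_i^2\le C\epsilon^6n$.

\emph{Expansions.} At $t=1$, a second-order Taylor expansion of $\psi_i$ about $\bar\zeta_i$ gives $b_i=\tau_i+O(\varrho_i)$. Together with \eqref{means}, this proves the claim about $m-m^*$.

By \eqref{gap}, $\cK=\int_0^1\E_{\mu_t}U\,dt$, and $2\E_{\mu_t}U=-\tr(J\Sigma_t)-\Delta\T J\Delta$. The last term is $O(\epsilon^5n)$. Since $(Ju)_i$ depends only on $u_{-i}$, a first-order expansion of $\psi_i$ gives
\[
-\tr(J\Sigma_t)=\sum\nolimits_i\tr\cov\{\psi_i(\zeta_i),-(Ju)_i\}=\sum\nolimits_i\big[t\,\tr\{V_i(0)S_i\}+O(\varrho_i)\big].
\]
Now use $\sum_i\varrho_i\le C\epsilon^3n$ and integrate over $t$. \qed

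\noindent{\bf Proof of Theorem \ref{t4}.}
Let $X$ now denote the $n\times p$ matrix with rows $x_i\T$, and put $d=L-1$. Rotate $\R^d$ so that $\Lambda_0$ is diagonal, with entries $s_a$. The problem then has $d$ components that are independent under the prior, with $\Gamma^{(a)}=s_aI+\omega^2XX\T$.

\emph{The matrix $J$.} Let $E=XX\T/p-I$, and let $E^\circ$ be its off-diagonal part. The sum $\sum_{j\ne i}E_{ij}^2$ is $|x_i|^2/p^2$ times a $\chi^2_{n-1}$ variable. By standard singular value and chi-squared bounds \citep{vershynin}, with probability at least $1-C/n$,
\[
\|E\|\le C\sqrt\alpha,\qquad \sum\nolimits_{j\ne i}E_{ij}^2=\alpha\{1+O(\delta)\}\quad\text{for all }i .
\]
We work on this event, which does not involve $y$. In operator norm, $\omega^2pQ^{(a)}=I-E+O(\alpha)$, and hence $J^{(a)}=-E^\circ+O(\alpha)$. So $\|J\|\le C\sqrt\alpha$, every row of $J$ has squared norm $\alpha\{1+O(\delta)\}$, and $\theta\le C/p$.

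\emph{Divergences.} Each $Q_{ii}$ is within a factor two of a multiple of the identity, so each standardized cone has Gaussian measure at least some $c>0$. The one-dimensional marginals of $\nu_i^0$ thus have bounded densities, which gives $c'I\preceq V^0\preceq I$. Proposition \ref{p2} and Corollary \ref{c1} now yield the bounds on both divergences, for $\alpha_0$ small and $n_0$ large. For $L=2$ we have $V^0=(1-2/\pi)I$, which gives the stated constant.

\emph{Predictions.} Given $u$ and a new $x$, the components of the new utility are independent $\N(x\T M_au^{(a)},\sigma_a^2)$ variables, where
\[
M_a=\omega^2X\T Q^{(a)}(D^{(a)})^{-1/2},\qquad
\sigma_a^2=s_a+\omega^2x\T(I-\omega^2X\T Q^{(a)}X)x .
\]
All $n$ singular values of $M_a$ equal $\omega\{1+O(\sqrt\alpha)\}$. The variance $\sigma_a^2$ lies between $\omega^2|\Pi_0x|^2$ and $s_a+\omega^2|x|^2$, where $\Pi_0$ projects onto the kernel of $X$. Hence $\omega\sqrt p/\sigma_a=1+O(\sqrt\alpha)$ in $L^k(x)$ for each fixed $k$, once $n_0$ is large.

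The probability of a given class is $\Psi(t)$, where $t_a=x\T M_au^{(a)}/\sigma_a$ and $\Psi(t)$ is the $\N(t,I)$ measure of a cone depending only on $x$. The first two derivatives of $\Psi$ are uniformly bounded. For $L=2$, $\Psi(t)=\Phi(\pm t)$, whose second derivative vanishes at zero.

By (F1), there is a coupling of $u\sim\mu$ and $u^*\sim q$, independent of $x$, with $\E|u-u^*|^2\le4\cK\le C\alpha n$. Also $\E|u|^4+\E|u^*|^4\le Cn^2$, by (F1) and the bounds on the means in the preceding proof. Let $t$ and $t^*$ correspond to $u$ and $u^*$. With expectations taken over the coupling, the predictive error for the class is
\[
\E\{\Psi(t)-\Psi(t^*)\}=\nabla\Psi(0)\T\E(t-t^*)+r(x),\qquad
|r(x)|\le C\,\E\{(|t|+|t^*|)^j|t-t^*|\}.
\]
Here $j=1$ in general, and $j=2$ when $L=2$.

For $k\in\{2,4\}$ and a random vector $w$, the function $x\mapsto\E(x\T M_aw)^k$ is a nonnegative polynomial with mean at most $C\,\E|w|^k$. All fixed moments of a Gaussian polynomial of bounded degree are comparable \citep[Chapter 5]{janson}. By H\"older's inequality, in each fixed $L^k(x)$,
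\[
(\E|t|^4+\E|t^*|^4)^{1/4}=O(\sqrt\alpha),\qquad(\E|t-t^*|^2)^{1/2}=O(\alpha).
\]
Thus $r$ has $L^2(x)$ norm $O(\alpha^{1+j/2})$. The $a$th component of $\E(t-t^*)$ has $L^2(x)$ norm
\[
|(m-m^*)^{(a)}|\,p^{-1/2}\{1+O(\sqrt\alpha)\}.
\]
Proposition \ref{p2} gives $|m-m^*|\le C\alpha\sqrt n$, and so $\mathcal R\le C\alpha^{3/2}$.

For $L=2$, $|\psi_i''(0)|=(2/\pi)^{1/2}(4/\pi-1)$ is the third cumulant of the half-normal law, and $S_i=(1-2/\pi)\alpha\{1+O(\delta)\}$. By Proposition \ref{p2},
\[
|m-m^*|=\tfrac12(2/\pi)^{1/2}(4/\pi-1)(1-2/\pi)\,\alpha\sqrt n\,\{1+O(\delta)\}.
\]
Multiplying by $\Phi'(0)p^{-1/2}=(2\pi p)^{-1/2}$ gives the stated expression for $\mathcal R$, since the remainder is $O(\alpha^2)$. \qed

\end{document}
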